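\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\def\R{\mathbb{R}}
\def\N{\mathcal{N}}
\def\I{\mathcal{I}}
\def\lt{\tilde{\lambda}}

\begin{document}

\title{Adaptive CSMA under the SINR Model: A Short Proof that the Local Gibbsian Method Gives the Unique Bethe Fugacities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of choosing the attempt rates, or fugacities, with which a Carrier Sense Multiple Access (CSMA) network delivers prescribed service rates. Under the Signal-to-interference-plus-noise ratio (SINR) model, Swamy, Ganti and Jagannathan estimated the fugacities by solving one small optimization problem at each link. Their main theorem states that these are the only fugacities for which the Bethe free energy has a stationary point at the prescribed rates. Its proof passes through a change of variables, a maximum entropy problem and convex duality. We prove the whole theorem from a single directional derivative. Existence follows by substitution. Uniqueness follows by subtracting two stationarity equations and using the fact that the logarithm is increasing. The proof needs no Lagrange multipliers and no results on exponential families or belief propagation.
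\end{abstract}

\section{Introduction}

Adaptive CSMA is a distributed link scheduling method that samples feasible schedules from a Gibbs distribution \cite{libin,qcsma}. The distribution has one parameter for each link, called its fugacity. Every service rate vector in the interior of the rate region is attained by suitable fugacities, but computing them is intractable in general. This has motivated estimates based on the Bethe approximation \cite{yedidia}. Here one seeks fugacities for which the Bethe free energy (BFE) has a stationary point whose single-link marginals are the desired rates.

Under the conflict graph model, Yun, Shin and Yi \cite{yun} found such fugacities in closed form, and Van Houdt \cite{vanhoudt} extended their formula to approximations built on cliques. In these settings the service rates determine every local distribution that appears in the free energy, so it is enough to differentiate an explicit function of the rates. Under the SINR model this is no longer true, since many distributions on the neighborhood of a link have the same rates.

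Swamy, Ganti and Jagannathan \cite{sgj} overcame this difficulty with their local Gibbsian method. Their main result \cite[Theorem 1]{sgj} is that the method returns Bethe approximated fugacities, and that there are no others. They prove it by characterizing all the stationary points of the BFE. They eliminate the constraints by a change of variables, show that each local distribution at a stationary point maximizes an entropy, solve that problem by a duality result from \cite{libin_book}, and then recover the fugacities. The later treatment of general regions on conflict graphs \cite[Theorems 1 and 2]{regional} also goes through entropy maximization.

We give a proof that does not solve for the stationary points at all. For existence there is a candidate at hand, and we only check it. For uniqueness we compare two hypothetical solutions with each other, without finding the form of either. Both steps use the same linear equation.

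The theorem and the algorithm are due to \cite{sgj}, and our contribution is only the shorter argument. Its ingredients have precedents. The existence check is an instance of the pseudo-moment matching principle of Wainwright, Jaakkola and Willsky \cite{wjw}: locally consistent marginals are stationary for the model built from them. For binary pairwise models, Welling and Teh \cite{welling} solved for the pairwise marginals in terms of the single-node ones. Heinemann and Globerson \cite[proof of Lemma 1]{heinemann} used belief propagation to compare two parameter vectors that share an entire stationary point. Our comparison of local distributions is the usual monotone gradient argument, in the form of the positivity of the Jeffreys divergence \cite{jeffreys}. The perturbation in our last step is the one behind \cite[Lemma 4]{sgj}.

Section \ref{sec_model} sets up the model, and Sections \ref{sec_local} and \ref{sec_bethe} recall the local Gibbsian method and the BFE. Section \ref{sec_main} contains the proof, and Section \ref{sec_conc} concludes. The Appendix, which the proof does not use, identifies the service rates for which the method is defined.

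\section{Model and Preliminaries} \label{sec_model}

We use the model of \cite{sgj}. Let $\N$ be a finite set of links. The neighborhood $\N_j$ consists of link $j$ and all the links within a fixed distance of it. In particular,
\begin{align}
i \in \N_j \iff j \in \N_i. \label{eq_sym}
\end{align}
Let $d_j=|\N_j|$. A schedule is a vector $x\in\{0,1\}^{\N}$, where $x_k=1$ means that link $k$ is active.

\emph{Interference model:} Let $P_k$ be the transmit power of link $k$, $r_{kj}$ the distance from transmitter $k$ to receiver $j$, $\alpha$ the path loss exponent and $w$ the noise power. The SINR at link $j$ is
\begin{align*}
\gamma_j(x)=\frac{P_j r_{jj}^{-\alpha}}{w+\sum_{k\in\N_j\setminus\{j\}} x_k P_k r_{kj}^{-\alpha}}.
\end{align*}

\emph{Local feasibility:} For a threshold $T$, the feasible local schedules at link $j$ form the set
\begin{align*}
\I_j=\{x\in\{0,1\}^{\N_j} \;|\; x_j=0 \text{ or } \gamma_j(x)\geq T\}.
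\end{align*}
Switching off a link never increases interference. Hence a member of $\I_j$ stays in $\I_j$ when any of its links are switched off.

\emph{Rate region:} A schedule is feasible if its restriction to each $\N_j$ lies in $\I_j$. The rate region $\Lambda$ is the convex hull of the feasible schedules.

\emph{Adaptive CSMA:} With fugacities $\lambda\in(0,\infty)^{\N}$, the steady-state probability of a feasible schedule $x$ is proportional to $\prod_j\lambda_j^{x_j}$. The service rate of a link is the probability that it is active.

\section{The local Gibbsian problems} \label{sec_local}

Let $s=[s_i]_{i\in\N}$ be the desired service rates. The local Gibbsian problem at link $j$ is to maximize
\begin{align}
G_j(v)=\sum_{k\in\N_j}s_kv_k-\ln\sum_{x\in\I_j}\exp\Big(\sum_{k\in\N_j}x_kv_k\Big) \label{eq_local}
\end{align}
over $v\in\R^{\N_j}$. The method of \cite{sgj} combines the solutions as follows.

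\noindent\rule[0.5ex]{\linewidth}{0.5pt}
\textbf{Algorithm 1:} Local Gibbsian method \cite{sgj}\\
\noindent\rule[0.5ex]{\linewidth}{0.5pt}
\begin{enumerate}
\item Each link $j$ finds a maximizer $\beta_j=[\beta_{jk}]_{k\in\N_j}$ of \eqref{eq_local} and sends $\beta_{jk}$ to link $k$.
\item Each link $i$ outputs
\begin{align}
\lt_i=\Big(\frac{1-s_i}{s_i}\Big)^{d_i-1}\prod_{j\in\N_i}e^{\beta_{ji}}. \label{eq_output}
\end{align}
\end{enumerate}
\noindent\rule[0.5ex]{\linewidth}{0.5pt}

The algorithm is \emph{defined} at $s$ if $0<s_i<1$ for all $i$ and the maximizers exist. This is presupposed in \cite{sgj}. The Appendix shows that it holds throughout the interior of $\Lambda$.

\emph{Local Gibbs distributions:} With $Z_j$ a normalizing constant, let
\begin{align}
q_j(x)=\frac{1}{Z_j}\exp\Big(\sum_{k\in\N_j}x_k\beta_{jk}\Big), \quad x\in\I_j. \label{eq_q}
\end{align}
The partial derivatives of $G_j$ vanish at the maximizer $\beta_j$, that is,
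\begin{align}
\sum_{x\in\I_j}q_j(x)\,x_k=s_k, \quad k\in\N_j. \label{eq_match}
\end{align}

\section{Review of the Bethe approximation} \label{sec_bethe}

\subsection{Bethe free energy for CSMA}

The CSMA distribution is proportional to a product with one factor $f_j$ for each link. The factor $f_j$ is a function on $\{0,1\}^{\N_j}$, equal to $\lambda_j^{x_j}$ on $\I_j$ and to zero elsewhere. By \eqref{eq_sym}, the variable $x_i$ occurs in $d_i$ factors.

The BFE is a function of \emph{pseudo-marginals} $(b,y)$. These consist of factor marginals $b_j:\I_j\to[0,1]$ and variable marginals $y_i\in[0,1]$ such that, for all $j\in\N$ and $k\in\N_j$,
\begin{align}
\sum_{x\in\I_j}b_j(x)=1, \qquad \sum_{x\in\I_j}b_j(x)\,x_k=y_k. \label{eq_feasible}
\end{align}
Mass outside $\I_j$ is excluded because it has infinite energy. The average energy of factor $j$ is $-\sum_x b_j(x)\ln f_j(x)$, which equals $-y_j\ln\lambda_j$ by \eqref{eq_feasible}. Subtracting the Bethe entropy \cite{yedidia} from the total energy gives the BFE used in \cite{sgj}:
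\begin{align}
F_\lambda(b,y)={}&\sum_{j,x}b_j(x)\ln b_j(x) \nonumber\\
&+\sum_i\big[(d_i-1)h(y_i)-y_i\ln\lambda_i\big]. \label{eq_bfe}
\end{align}
Here $h(t)=-t\ln t-(1-t)\ln(1-t)$, and $\sum_{j,x}$ always runs over $j\in\N$ and $x\in\I_j$.

\subsection{Stationary points}

A \emph{direction} is a real perturbation $(\delta,\epsilon)$ of $(b,y)$ that preserves \eqref{eq_feasible}. Thus, for all $j\in\N$ and $k\in\N_j$,
\begin{align}
\sum_{x\in\I_j}\delta_j(x)=0, \qquad \sum_{x\in\I_j}\delta_j(x)\,x_k=\epsilon_k. \label{eq_dir}
\end{align}
Pseudo-marginals with all $b_j(x)>0$ and all $0<y_i<1$ form a \emph{stationary point} of $F_\lambda$ if the derivative of $F_\lambda$ there is zero along every direction.

\emph{Remark:} This is the notion used in \cite{sgj}, where the gradient is set to zero after the constraints have been eliminated. Positivity is needed for that gradient to exist. It also discards no candidate when Algorithm 1 is defined at $s$. Indeed, if some $b_j(x)=0$, then $F_\lambda$ has slope $-\infty$ on leaving $(b,s)$ towards $(q,s)$, since $t\ln t$ has slope $-\infty$ at zero.

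\section{Equivalence of the local Gibbsian method and the Bethe approximation} \label{sec_main}

\subsection{The stationarity equation}

We first write out the derivative of the BFE.

\begin{lemma} \label{lemma_stat}
Let $(b,s)$ be pseudo-marginals with all $b_j(x)>0$ and all $0<s_i<1$. They form a stationary point of $F_\lambda$ if and only if every direction $(\delta,\epsilon)$ satisfies
\begin{multline}
\sum_{j,x}\delta_j(x)\ln b_j(x)\\
=\sum_i\epsilon_i\Big[\ln\lambda_i-(d_i-1)\ln\frac{1-s_i}{s_i}\Big]. \label{eq_stat}
\end{multline}
\end{lemma}

\begin{proof}
Differentiate \eqref{eq_bfe} along $(\delta,\epsilon)$, using $(t\ln t)'=1+\ln t$ and $h'(t)=\ln\frac{1-t}{t}$. The constant $1$ drops out because each $\delta_j$ sums to zero.
\end{proof}

\subsection{Existence and uniqueness of the Bethe approximated fugacities}

\begin{definition}[Bethe approximated fugacities \cite{sgj}]
We call $\lambda\in(0,\infty)^{\N}$ a vector of Bethe approximated fugacities for $s$ if $F_\lambda$ has a stationary point of the form $(b,s)$.
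\end{definition}

\begin{theorem}[{\cite[Theorem 1]{sgj}}] \label{thm_main}
For any desired service rates $s$, the following hold.
\begin{itemize}
\item[1.] If Algorithm 1 is defined at $s$, its output $\lt$ is a vector of Bethe approximated fugacities for $s$.
\item[2.] There is at most one vector of Bethe approximated fugacities for $s$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Part 1.} By \eqref{eq_match}, the pair $(q,s)$ satisfies \eqref{eq_feasible}, and all $q_j(x)$ are positive. For any direction $(\delta,\epsilon)$, we use \eqref{eq_q}, \eqref{eq_dir} and \eqref{eq_sym} in turn to obtain
\begin{align*}
\sum_{j,x}\delta_j(x)\ln q_j(x)
&=\sum_{j,x}\delta_j(x)\Big(\sum_{i\in\N_j}x_i\beta_{ji}-\ln Z_j\Big)\\
&=\sum_j\sum_{i\in\N_j}\epsilon_i\beta_{ji}
=\sum_i\epsilon_i\sum_{j\in\N_i}\beta_{ji}.
\end{align*}
By \eqref{eq_output}, this is the right side of \eqref{eq_stat} for $\lambda=\lt$. Hence $(q,s)$ is a stationary point of $F_{\lt}$.

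\emph{Part 2.} Let $(b,s)$ be stationary for $F_\lambda$, and let $(b',s)$ be stationary for $F_{\lambda'}$. Subtracting the two instances of \eqref{eq_stat}, we see that every direction satisfies
\begin{align}
\sum_{j,x}\delta_j(x)\ln\frac{b_j(x)}{b'_j(x)}=\sum_i\epsilon_i\ln\frac{\lambda_i}{\lambda'_i}. \label{eq_diff}
\end{align}
The difference $(b-b',0)$ of the two points is a direction, so
\begin{align*}
\sum_{j,x}\big(b_j(x)-b'_j(x)\big)\big(\ln b_j(x)-\ln b'_j(x)\big)=0.
\end{align*}
Since the logarithm is strictly increasing, each term is positive unless $b_j(x)=b'_j(x)$. Therefore $b=b'$, and the left side of \eqref{eq_diff} is zero for every direction.

Now fix a link $i$. For $j\in\N_i$, some schedule in $\I_j$ has link $i$ active, because $\sum_x b_j(x)x_i=s_i>0$. By switching off links, we see that $\I_j$ contains both the schedule $e_i$ in which only $i$ is active and the empty schedule $\mathbf{0}$. Put
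\begin{align*}
\epsilon_i=1, \qquad \delta_j(e_i)=1, \quad \delta_j(\mathbf{0})=-1 \quad (j\in\N_i),
\end{align*}
and set all the other entries to zero. This satisfies \eqref{eq_dir}, and \eqref{eq_diff} becomes $0=\ln(\lambda_i/\lambda'_i)$. As $i$ was arbitrary, $\lambda=\lambda'$.
\end{proof}

\noindent\emph{Comparison with other proofs:}
Most of the work in \cite{sgj} goes into showing that the factor marginals of an arbitrary stationary point have the exponential form \eqref{eq_q}. One could reach that form more quickly from the Lagrangian description of stationary points in \cite{yedidia}. That route introduces a multiplier for every constraint in \eqref{eq_feasible}. It then needs the injectivity of the mean map of a minimal exponential family \cite{wj} to identify the multipliers with the $\beta_{jk}$. The subtraction \eqref{eq_diff} makes both the exponential form and this identification unnecessary. In particular, Part 2 never refers to the local Gibbsian problems. Part 1 uses only their first order condition \eqref{eq_match}, and needs neither the concavity of $G_j$ nor the uniqueness of its maximizer.

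\section{Conclusions} \label{sec_conc}

We gave an elementary proof of the theorem of Swamy, Ganti and Jagannathan that the local Gibbsian method returns the unique Bethe approximated fugacities. The proof consists of one differentiation, one substitution and two choices of direction. It uses the SINR model only through the symmetry of the neighborhoods and the fact that switching off links preserves local feasibility.

\section{Appendix}
\subsection{Service rates at which Algorithm 1 is defined}

We show that the proviso in Part 1 of Theorem \ref{thm_main} excludes only those service rates for which no Bethe approximated fugacities exist. Let $\Lambda_j$ be the convex hull of $\I_j$, and let $s^{(j)}=[s_k]_{k\in\N_j}$.

\begin{lemma}
The following are equivalent, and they hold whenever $s$ is in the interior of $\Lambda$.
\begin{itemize}
\item[(a)] Algorithm 1 is defined at $s$.
\item[(b)] Bethe approximated fugacities exist for $s$.
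\item[(c)] For every $j$, the vector $s^{(j)}$ is in the interior of $\Lambda_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Theorem \ref{thm_main} shows that (a) implies (b).

Assume (b), and let $(b,s)$ be a stationary point. As in the proof of Theorem \ref{thm_main}, the set $\I_j$ contains $\mathbf{0}$ and $e_k$ for every $k\in\N_j$. These schedules have positive mass under $b_j$. By moving mass between $\mathbf{0}$ and the $e_k$, we can shift the mean $s^{(j)}$ of $b_j$ by any sufficiently small vector. This gives (c).

Assume (c). Since $\Lambda_j\subseteq[0,1]^{\N_j}$, all the $s_i$ lie in $(0,1)$. Choose $\rho>0$ such that $\Lambda_j$ contains the closed Euclidean ball of radius $\rho$ about $s^{(j)}$. Then
\begin{align*}
G_j(v)\leq v\cdot s^{(j)}-\max_{x\in\I_j}v\cdot x\leq-\rho\|v\|,
\end{align*}
so the continuous function $G_j$ attains its maximum. This gives (a).

Finally, the projection $s\mapsto s^{(j)}$ is an open map that takes $\Lambda$ into $\Lambda_j$. Hence (c) holds in the interior of $\Lambda$.
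\end{proof}

\end{document}
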